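\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\un}[1]{\overset{\circ}{#1}{}}
\newcommand{\Ql}{{\mathbb Q}_l}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\MW}{{\rm MW}}
\newcommand{\RMW}{{\rm RMW}}

\begin{document}
\title{Sufficient conditions and necessary conditions for the\\
log $l$-adic relative monodromy-weight conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.---}
Nakkajima has conjectured that the relative monodromy filtration on the
cohomology of a projective SNCL scheme with an SNCD exists and equals the
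weight filtration. He has proved this in dimension at most two and for
semistable families of equal characteristic. For semistable families over
$p$-adic fields we prove that the existence alone implies the equality.
We prove the conjecture for such families unconditionally when the
ramification index is large in terms of the Hilbert polynomials.
We do not prove the conjecture in general. We show that its
three-dimensional case implies the semisimplicity of Frobenius for all
smooth surfaces in $\PP^3$, and that the full conjecture implies the
standard conjecture of Hodge type for all smooth hypersurfaces.

$${\bf Contents}$$
\noindent\S1. Introduction

\medskip\noindent Part I. Sufficient conditions

\noindent\S2. Weight spectral sequences

\noindent\S3. Existence of the relative monodromy filtration

\noindent\S4. Smoothings of finite order

\medskip\noindent Part II. Necessary conditions

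\noindent\S5. SNCL schemes without triple points

\noindent\S6. Semisimplicity of Frobenius

\noindent\S7. The standard conjecture of Hodge type

\medskip\noindent Appendix

\noindent\S8. A spectral sequence which does not degenerate at $E_2$

\medskip\noindent References

\section{Introduction}
Let $\kappa$ be a field of characteristic $p>0$, let $s$ be its log point
and let $l\neq p$ be a prime number. Let $X$ be a proper SNCL (simple
normal crossing log) scheme over $s$ and let $D$ be an SNCD (simple normal
crossing divisor) on $X/s$. Set
$$H^q(X,D):=H^q_{\rm ket}((\overline X_{\frac1{l^\infty}},
\overline D_{\frac1{l^\infty}}),\Ql),\qquad H^q(X):=H^q(X,\emptyset).$$
In \cite{N1} Nakkajima endows this space with a monodromy operator $N$, a
weight filtration $P$ and a filtration $P^D$ defined by the divisor.
Let $D^{(k)}$ be the disjoint union of the $k$-fold intersections of the
components of $D$, with $D^{(0)}=X$. We index $P^D$ as in
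\cite[(10.5.1)]{N1}, so that $\gr^{P^D}_{q+k}H^q(X,D)$ is a subquotient of
$H^{q-k}(D^{(k)})(-k)$.

We write $\RMW(X,D)$ for the assertion that the monodromy filtration
relative to $P^D$ exists and is equal to $P$. Explicitly,
$$N^e\colon \gr^P_{w+e}\gr^{P^D}_wH^q(X,D)\lo
\gr^P_{w-e}\gr^{P^D}_wH^q(X,D)(-e)$$
should be bijective for all $q$, $w$ and $e\geq 1$. We write $\MW(X)$ for
$\RMW(X,\emptyset)$.

\begin{conj}[{\bf \cite[(1.2)]{N1}; K.~Kato for $D=\emptyset$}]\label{conj}
If the underlying scheme of $X$ is projective, then $\RMW(X,D)$ holds.
\end{conj}

The main theorem of \cite{N1} has a conditional part and an unconditional
part. The first states that $\RMW(X,D)$ holds if $\MW(D^{(k)})$ holds for
all $k\geq0$ (\cite[(13.9)]{N1}). The second states that it holds if
$\dim X\leq2$, or if $(X,D)$ is the log special fiber of a proper strict
semistable family of equal characteristic (\cite[(13.13), (14.12)]{N1}).

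For semistable families of mixed characteristics, $\MW(X)$ is Deligne's
monodromy-weight conjecture. Known cases include surfaces \cite{RZ}, certain
threefolds \cite{I2}, complete intersections in toric varieties \cite{Sc},
hyper-K\"ahler varieties \cite{IZ}, and families whose log special fiber
lifts to a log point of characteristic zero \cite{N2}. M.~Saito has derived
it from the standard conjectures \cite[0.4]{SM}. Kato, Nakayama and Usui
have derived it from a log Tate conjecture together with the
semisimplicity of Frobenius \cite{KNU}.

Our first result weakens the hypothesis of the conditional part over
$p$-adic fields. The new hypothesis does not mention weights. By an
{\it ample pair} $({\cal X},{\cal Y})$ we mean a projective strict
semistable family ${\cal X}$ with an ample horizontal SNCD ${\cal Y}$ such
that ${\cal Y}^{(2)}=\emptyset$.

\begin{theo}\label{th:exist}
Fix $p$ and $l$. Consider families over the rings of integers of all finite
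extensions $K$ of ${\mathbb Q}_p$. The following are equivalent.
\par $(1)$ For every ample pair of relative dimension $n$, a monodromy
filtration relative to $P^Y$ exists on
$H^n(({\cal X}\setminus{\cal Y})_{\overline K},\Ql)$.
\par $(2)$ $\RMW$ holds for the log special fiber of every projective
strict semistable family with a horizontal SNCD.
\par $(3)$ Deligne's monodromy-weight conjecture holds for every smooth
projective variety over every such $K$.
\end{theo}

We prove a version for a single pair in (\ref{th:pair}). In particular, for
an ample pair of relative dimension three, the relative monodromy
filtration on $H^3$ is equal to $P$ as soon as it exists. The key point is
(\ref{pr:affine}), a consequence of (\ref{conj}) which we prove
unconditionally in every dimension.

Our second result concerns the unconditional part. For projective schemes
it replaces the family of equal characteristic by a truncation of bounded
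length. This gives cases of mixed characteristics for every $p$ and in
every dimension.

\begin{theo}\label{th:order}
Let $r\geq1$ and let $\Phi$ be a finite set of polynomials. There is an
integer $m=m(r,\Phi)$, independent of $p$ and $l$, with the following
property. Let $(X,D)$ be an SNCL scheme with an SNCD in $\PP^r_\kappa$,
where $\kappa$ is perfect. Assume that $X$ and all intersections of
components of $D$ have Hilbert polynomials in $\Phi$. Then $\RMW(X,D)$ holds
in each of the following cases.
\par $(1)$ Each of these schemes has a smoothing modulo $t^m$ in the sense
of {\rm (\ref{df:sm})}.
\par $(2)$ $(X,D)$ is the log special fiber of a strict semistable family
with a horizontal SNCD in $\PP^r_{\cal V}$, where ${\cal V}$ is a complete
discrete valuation ring of mixed characteristics whose absolute
ramification index is at least $m$.
\end{theo}

The statement one would like to have is (\ref{conj}) itself. We have not
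proved it, even in dimension three. Our third result shows what a proof
would have to contain. It goes in the direction opposite to
\cite[0.4]{SM} and \cite{KNU}.

\begin{theo}\label{th:conv}
Let $\kappa$ be algebraically closed. Denote by $\MW_n(\kappa)$ the
assertion $\MW(X)$ for all projective SNCL schemes $X$ of dimension $n$
over $\kappa$ without triple points.
\par $(1)$ If $\MW_3(\overline{\mathbb F}_p)$ holds, then Frobenius acts
semisimply on $H^2(S_{\overline{\mathbb F}_p},\Ql)$ for every smooth surface
$S\subset\PP^3$ over a finite field of characteristic $p$.
\par $(2)$ Let $m\geq 1$. If $\MW_{2m+1}(\kappa)$ holds, then
$(-1)^m z\cdot z>0$ for every nonzero primitive algebraic class
$z\in H^{2m}(S,\Ql)$ with rational coefficients on every smooth
hypersurface $S\subset\PP^{2m+1}_\kappa$.
\end{theo}

The conclusion of (2) is Grothendieck's standard conjecture of Hodge type
for $S$, including the definiteness. As far as we know, both conclusions
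are open. Thus the bound $\dim X\leq2$ in \cite{N1} cannot be raised by one
without proving the conclusion of (1).

Finally, \cite[(12.6)]{N1} leaves open whether the spectral sequence of
$P^D$ degenerates at $E_2$ for every proper $(X,D)$. We show that it does
when all $\MW(D^{(k)})$ hold ((\ref{pr:deg})), and that it does not for a
certain proper threefold ((\ref{pr:ex})).

The paper is organized as follows. In \S2 we collect what we use from
\cite{N1}. In \S3 we prove (\ref{th:exist}) and in \S4 we prove
(\ref{th:order}). In \S5 we explain a gluing construction, which we apply
in \S6 and \S7 to prove the two parts of (\ref{th:conv}). The example is in
\S8.

\medskip\noindent{\bf Notations.}
(1) $\un X$ is the underlying scheme of $X$, and $\un X^{(i)}$ is the
disjoint union of the $(i+1)$-fold intersections of its components. All SNCL
schemes are of pure dimension.
\par (2) Cohomology is taken over an algebraic closure of the base field,
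with coefficients in $\Ql$ unless others are written. From now on we omit
Tate twists.
\par (3) A {\it general} element is an element of a suitable dense Zariski
open set.

\bigskip\noindent{\bf\Large Part I. Sufficient conditions}

\section{Weight spectral sequences}
In this section we recall the results of \cite{N1} which we need and draw
three consequences. Let $(A,P)$ be the filtered complex on $\un X$ of
\cite[\S9]{N1}, tensored with ${\mathbb Q}$. It computes $H^q(X)$.

\medskip\noindent(A) (\cite[(9.14.3), (13.1)]{N1}) We have
$$\gr^P_kA=\bigoplus_{j\geq\max\{-k,0\}}(\Ql)_{\un X^{(2j+k)}}[-2j-k].$$
There is an endomorphism $\nu$ of $A$ with $\nu(P_k)\subset P_{k-2}$. Up to
sign, it maps the $j$-th summand of $\gr_k^P$ identically onto the
$(j+1)$-st summand of $\gr^P_{k-2}$ if the latter is present, and to zero
otherwise. On cohomology it induces $\exp(N)-1$.

\smallskip\noindent(B) (\cite{Ny}, \cite[(12.3), (15.3)]{N1}) The spectral
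sequence of $(A,P)$ degenerates at $E_2$. Its differential $d_1$ is the sum
of the \v Cech--Gysin morphisms and the \v Cech restriction morphisms.

\smallskip\noindent(C) (\cite[(9.16.6), (10.5.2)]{N1}) Let ${\cal M}$ be the
direct image of $\Ql$ from the Kummer \'etale topos of $(\un X,\un D)$, with
its canonical filtration $\tau$. Then
$H^q(X,D)=H^q(\un X,A\otimes{\cal M})$. The subspace $P_{q+k}H^q(X,D)$ is the
image of the cohomology of $\sum_{i\geq0}P_{k-i}A\otimes\tau_i{\cal M}$.

\smallskip\noindent(D) (\cite[(10.4.1), (12.5)]{N1}) The spectral sequence of
$P^D$ is
\begin{equation*}
E_1^{-k,q+k}=H^{q-k}(D^{(k)})\Longrightarrow H^q(X,D).
\tag{2.0.1}\label{eq:ss}
\end{equation*}
Here $P$ on $E_1^{-k,q+k}$ is shifted by $2k$. The differentials commute with
$N$ and are strict for $P$.

\smallskip\noindent(E) (\cite[(14.8), (14.10)]{N1}) If $(X,D)$ is the log
special fiber of a proper strict semistable family $({\cal X},{\cal D})$,
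then $H^q(X,D)$ is the cohomology of the geometric generic fiber of
${\cal X}\setminus{\cal D}$, and $P^D$ is the usual filtration defined by
${\cal D}$.

\begin{lemm}\label{le:under}
The truth of $\MW(X)$ depends only on the scheme $\un X$.
\end{lemm}
\begin{proof}
The operators $N$ and $\nu$ induce the same map
$\gr^P_k\lo\gr^P_{k-2}$ on $H^q(X)$. By (A) and (B), this map and these
spaces are computed from $\un X$ alone.
\end{proof}

\begin{lemm}\label{le:open}
Set $U:=\un X\setminus\un D$. Then $H^q(X,D)=H^q(U,A)$, and $P_{q+k}H^q(X,D)$
is contained in the image of $H^q(U,P_kA)$.
\end{lemm}
\begin{proof}
Let $j\colon U\lo\un X$ be the inclusion. The divisor $\un D$ induces an SNCD
on the smooth scheme $\un X^{(i)}$. By purity (\cite[(7.4), (7.5)]{Il}), the
restriction of ${\cal M}$ to $\un X^{(i)}$ is the direct image of $\Ql$ from
the complement of this divisor. Hence
$C\otimes{\cal M}\lo Rj_*j^*C$ is an isomorphism for $C=\gr^P_kA$, and
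therefore for $C=P_kA$ and $C=A$. Now use (C) and the inclusion
$P_{k-i}A\otimes\tau_i{\cal M}\subset P_kA\otimes{\cal M}$.
\end{proof}

Let $V=\bigoplus_iV_i$ be a finite-dimensional graded vector space with an
operator $N$ of degree $-2$. We say that $V$ is {\it pure of weight} $w$ if
$N^e\colon V_{w+e}\lo V_{w-e}$ is bijective for all $e\geq1$. Kernels and
cokernels of morphisms between pure spaces of weight $w$ are pure of weight
$w$.

\begin{prop}\label{pr:deg}
If $\MW(D^{(k)})$ holds for all $k\geq0$, then $\RMW(X,D)$ holds and
{\rm(\ref{eq:ss})} degenerates at $E_2$.
\end{prop}
\begin{proof}
The first assertion is shown in the proof of \cite[(13.9)]{N1}. By the
strictness in (D), $\gr^PE_{r+1}$ is the cohomology of $\gr^PE_r$. Hence
$\gr^PE_2^{-k,w}$ is pure of weight $w$.

A morphism $V\lo V'$ between pure spaces of weights $w>w'$ is zero. Indeed,
$V$ is generated by vectors in $V_{w+e}$ $(e\geq0)$ which are killed by
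$N^{e+1}$, and $N^{e+1}$ is injective on $V'_{w+e}$. Since $d_r$ lowers $w$ by
$r-1$, induction gives $\gr^Pd_r=0$ for $r\geq2$. By strictness, $d_r=0$.
\end{proof}

\section{Existence of the relative monodromy filtration}
In this section we prove (\ref{th:exist}). The next proposition rests on
Artin's vanishing theorem and on the fact that $P$ is the monodromy
filtration of the complex $A$ itself (cf.~\cite{ST}).

\begin{prop}\label{pr:affine}
Let $X$ be a proper SNCL scheme of dimension $n$ with an SNCD $D$. Assume
that $U=\un X\setminus\un D$ is affine. Then
$$P_{n-e}H^n(X,D)\subset N^eH^n(X,D)\qquad(e\geq1).$$
\end{prop}
\begin{proof}
Let $k\leq e$. A summand of $\gr^P_{k-2e}A$ has an index $j'\geq2e-k$. Then
$j'-e\geq e-k\geq\max\{-k,0\}$. By (A),
$\nu^e\colon\gr^P_kA\lo\gr^P_{k-2e}A$ is therefore the projection onto some of
the summands.

It follows that the cone $C$ of $\nu^e\colon P_eA\lo P_{-e}A$ is a finite
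successive extension of complexes $(\Ql)_{\un X^{(i)}}[1-i]$. The inverse
image of $U$ in $\un X^{(i)}$ is affine of dimension $n-i$. Its cohomology
vanishes in degree $n+1-i$. Thus $H^n(U,C)=0$, and
$\nu^e\colon H^n(U,P_eA)\lo H^n(U,P_{-e}A)$ is surjective. By (\ref{le:open}),
$P_{n-e}H^n(X,D)$ lies in the image of $\nu^e$. This is the image of $N^e$.
\end{proof}

The following is a case of the criteria in \cite[\S2]{SZ}.

\begin{lemm}\label{le:split}
Let $N$ be a nilpotent endomorphism of a filtered vector space $(H,W)$ with
$W_{n-1}=0$ and $W_{n+1}=H$. If a monodromy filtration $M$ relative to $W$
exists, then $W_n$ has an $N$-stable complement.
\end{lemm}
\begin{proof}
Decompose $H/W_n$ into Jordan blocks. A generator $b$ of a block of size $e+1$
lies in $M_{n+1+e}(H/W_n)$. Choose a lift $\widetilde b\in M_{n+1+e}H$. Then
$$N^{e+1}\widetilde b\in W_n\cap M_{n-e-1}H\subset N^{e+1}W_n,$$
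because $M$ induces on $W_n$ the monodromy filtration centered at $n$.
Changing $\widetilde b$ by an element of $W_n$, we obtain
$N^{e+1}\widetilde b=0$. These lifts define an $N$-linear section of
$H\lo H/W_n$.
\end{proof}

\begin{theo}\label{th:pair}
Let $({\cal X},{\cal Y})$ be an ample pair of relative dimension $n$ over the
ring of integers of a $p$-adic field $K$, with log special fiber $(X,Y)$.
Assume $\MW(Y)$; this is automatic if $n\leq3$. The following are equivalent.
\par {\rm(a)} A monodromy filtration relative to $P^Y$ exists on $H^n(X,Y)$.
\par {\rm(b)} $\MW(X)$ holds.
\par {\rm(c)} $\RMW(X,Y)$ holds.
\end{theo}
\begin{proof}
By (\ref{pr:deg}), (b) implies (c), and (c) obviously implies (a). Assume (a).
We use (E) to pass to the generic fibers. Fix a lift of Frobenius. By the
weight spectral sequences and \cite{D1}, its generalized eigenspaces grade
each cohomology group by weights, and this grading splits $P$.
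Galois-equivariant maps are graded, and $N$ has degree $-2$.

Let $L$ be the cup product with the class of ${\cal Y}_K$, and let $i$ be the
inclusion of ${\cal Y}_K$. For $q<n$, the composite
$L^{n-q-1}i_*i^*=L^{n-q}$ is bijective on $H^q(X)$ by the hard Lefschetz
theorem. Hence $H^q(X)$ is a direct factor of $H^q(Y)$ as a Galois module. It
is therefore pure of weight $q$. By the hard Lefschetz theorem, the spaces
$H^q(X)$ for $q>n$ and the factor $LH^{n-2}(X)$ of $H^n(X)$ are also pure of
the required weights.

It remains to treat the primitive part $V$ of $H^n(X)$. Set $H:=H^n(X,Y)$. The
Gysin sequence and the weak Lefschetz theorem give
$$P^Y_nH=H^n(X)/LH^{n-2}(X)\simeq V,\qquad P^Y_{n-1}H=0,\qquad P^Y_{n+1}H=H.$$
By (\ref{le:split}), $V\cap N^eH=N^eV$. By (\ref{pr:affine}),
$V_{n-e}\subset N^eH$. Hence $N^e\colon V_{n+e}\lo V_{n-e}$ is surjective.
Poincar\'e duality is perfect on $V$ and pairs $V_{n+e}$ with $V_{n-e}$. These
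spaces thus have the same dimension, and $V$ is pure of weight $n$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{th:exist})}]
Assume (1). We prove $\MW$ for all projective strict semistable families by
induction on the dimension. It is trivial in dimension zero. After an
unramified extension there is a hyperplane which is transversal to all strata
of the special fiber. A lift of it gives an ample pair. Now (\ref{th:pair})
completes the induction. Applying the result to each ${\cal D}^{(k)}$, we
obtain (2) by (\ref{pr:deg}). Clearly (2) implies (1).

By (\ref{pr:deg}), (3) implies (2). Conversely, after a finite extension, a
smooth projective variety has an alteration with a projective strict
semistable model (\cite[6.5]{dJ}). Its cohomology is a direct factor of that
of the alteration. Hence (2) implies (3).
\end{proof}

\begin{rema}
Induction by hyperplane sections appears in \cite[0.3]{SM}. The additional
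hypothesis there is the nondegeneracy of certain pairings on the strata of the
special fiber. Condition (a) involves only the action of inertia on the
generic fiber.
\end{rema}

\section{Smoothings of finite order}
In this section we prove (\ref{th:order}).

\begin{defi}\label{df:sm}
Let $Z\subset\PP^r_\kappa$ be the underlying scheme of an SNCL scheme of
dimension $n$, and let $m\geq2$. A {\it smoothing of $Z$ modulo $t^m$} is a
closed subscheme of $\PP^r$ over $\overline\kappa[t]/(t^m)$ with the following
properties. It is flat, its special fiber is $Z_{\overline\kappa}$, and its
Zariski tangent space has dimension $n+1$ at every closed point.
\end{defi}

We use the following case of Artin's uniform version \cite[(6.1)]{Ar} of
Greenberg's theorem \cite{Gr}. For a finite system of polynomial equations
over ${\mathbb Z}$, there is an integer $m\geq2$ such that, for every field
$k$, every solution in $k[t]/(t^m)$ is congruent modulo $t^2$ to a solution in
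$k[[t]]$.

\begin{proof}[Proof of {\rm(\ref{th:order})}]
The Hilbert scheme of subschemes of $\PP^r_{\mathbb Z}$ with Hilbert polynomial
in $\Phi$ is of finite type over ${\mathbb Z}$. Cover it by finitely many
affine open subschemes. Choose $m$ so that the statement above holds for the
equations of each of them.

(1): We may assume $\kappa=\overline\kappa$. Let $Z$ be one of the schemes in
question and let $n$ be its dimension. By the choice of $m$, there is a flat
closed subscheme ${\cal Z}\subset\PP^r_{\kappa[[t]]}$ which agrees with the
given smoothing modulo $t^2$. At a closed point, its local ring has dimension
$n+1$. Its tangent space depends only on ${\cal Z}$ modulo $t^2$, so it also
has dimension $n+1$. Hence ${\cal Z}$ is regular.

The special fiber of ${\cal Z}$ is $Z$, so ${\cal Z}$ is strictly semistable.
By \cite{I1} (see also \cite[(14.12)]{N1}), its log special fiber satisfies
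$\MW$. By (\ref{le:under}), so does every SNCL scheme with underlying scheme
$Z$. Thus all $\MW(D^{(k)})$ hold, and (\ref{pr:deg}) applies.

(2): Let $\pi$ be a uniformizer of ${\cal V}$. Since $p\in\pi^m{\cal V}$,
Cohen's structure theorem gives ${\cal V}/\pi^m\simeq\kappa[t]/(t^m)$. The
family and the intersections of the components of its divisor are strictly
semistable. Their reductions modulo $\pi^m$ give smoothings modulo $t^m$, and
(1) applies.
\end{proof}

\begin{rema}
The smoothings in (1) need not be compatible with one another or with the log
structures. The proof shows that each of them can be replaced by a smoothing
over $\kappa[[t]]$, so the main gain is (2). The comparison of truncated
valuation rings used in (2) goes back to Krasner and Deligne.
\end{rema}

\bigskip\noindent{\bf\Large Part II. Necessary conditions}

\section{SNCL schemes without triple points}
From now on $\kappa$ is algebraically closed. In this section we prepare the
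two tools for (\ref{th:conv}). For a smooth hypersurface
$S\subset\PP^{2m+1}$, we denote by $h$ the hyperplane class and by
$H^{2m}_{\rm pr}(S)$ the orthogonal complement of $h^m$.

\begin{prop}\label{pr:glue}
Let $T$ be a smooth projective variety of dimension $2m+1$. Let
$S_1,\ldots,S_J$ be disjoint divisors on $T$, each of which is identified with
a smooth hypersurface of degree at least $2$ in $\PP^{2m+1}$. Assume the
following.
\par {\rm(i)} The normal bundle of each $S_j$ in $T$ is $\cO(-1)$.
\par {\rm(ii)} Some ample line bundle on $T$ restricts to a power of $\cO(1)$ on
each $S_j$.
\par\noindent Let $I$ be the image of the composite
$$H^{2m}(T)\lo\bigoplus_jH^{2m}(S_j)\lo\bigoplus_jH^{2m}_{\rm pr}(S_j).$$
If $\MW_{2m+1}(\kappa)$ holds, then the intersection form is nondegenerate on
$I$.
\end{prop}
\begin{proof}
Let $f_j$ be an equation of $S_j$. Let $T_j\subset\PP^{2m+2}$ be defined by
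$f_j+yg_j$, where $y$ is a new coordinate and $g_j$ is a general form of degree
$\deg f_j-1$. Then $T_j$ is smooth along $y=0$ because $S_j$ is smooth. It is
smooth elsewhere by Bertini's theorem. It contains $S_j$ with normal bundle
$\cO(1)$, and $H^{2m}(T_j)=\Ql h^m$.

Glue each $T_j$ to $T$ along $S_j$. By (ii), an ample line bundle on $T$ glues
with powers of $\cO(1)$ on the $T_j$. Hence the resulting simple normal
crossing scheme is projective. By (i), the tensor product of the two normal
bundles of the double locus is trivial. Hence this scheme underlies an SNCL
scheme $X$ (\cite[11.7]{KF}).

Let $I'$ be the image of $H^{2m}(\un X^{(0)})\lo H^{2m}(\un X^{(1)})$. It is
the orthogonal sum of $I$ and of the nondegenerate lines spanned by the classes
$h^m$. The Gysin morphism is dual to the restriction, so (A) and (B) give
$$\gr^P_{2m+2}H^{2m+1}(X)=I'^{\perp},\qquad
\gr^P_{2m}H^{2m+1}(X)=H^{2m}(\un X^{(1)})/I'.$$
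Up to sign, $N$ is the natural map from the first space to the second (cf.\
\cite{RZ}, \cite[2.7]{SM}). It is injective only if $I'\cap I'^{\perp}=0$.
\end{proof}

The second tool is Deligne's generic weak Lefschetz theorem (cf.~\cite{Kz}). We
recall its proof.

\begin{lemm}\label{le:lef}
Let $U$ be smooth of pure dimension $u$ and let $j\colon U\lo\PP^r$ be an
immersion. For a general hyperplane $H$, the map $H^q(U)\lo H^q(U\cap H)$ is
bijective for $q<u-1$.
\end{lemm}
\begin{proof}
The complex $Rj_*\Ql[u]$ lies in ${}^pD^{\geq0}$. Hence
$H^q_c(\PP^r\setminus H,Rj_*\Ql)=0$ for $q<u$ (\cite[4.1.2]{BBD}). By smooth base
change to the incidence variety and generic base change, the restriction of
$Rj_*\Ql$ to a general $H$ is the direct image of $\Ql$ from $U\cap H$. The long
exact sequence of the pair $(\PP^r,H)$ gives the assertion.
\end{proof}

We also use the following form of Bertini's theorem, which holds in every
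characteristic by a dimension count on jets. Suppose that a space of sections
of a vector bundle on a smooth variety generates all $1$-jets. Then a general
tuple of these sections is transversal to the stratification by rank.

\section{Semisimplicity of Frobenius}
In this section we prove (\ref{th:conv}) (1). Let $S\subset\PP^3$ be a smooth
surface over $\kappa=\overline{\mathbb F}_p$ which is defined over
${\mathbb F}_q$. We may assume that its degree is at least $2$. Let
$F\colon S\lo S$ be the $q$-th power Frobenius morphism. Set
$V:=H^2_{\rm pr}(S)$ and $\varphi:=F^*|_V$.

The first lemma is a form of Valiant's universality of the determinant
\cite{V}.

\begin{lemm}\label{le:det}
Every nonzero $g\in{\mathbb Z}[x]$ is, up to sign, the determinant of a square
matrix with entries in $\{0,1,x\}$.
\end{lemm}
\begin{proof}
Write $g=\sum_i\epsilon_ix^{n_i}$ with $\epsilon_i=\pm1$. Join two vertices $a,b$
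by directed paths with disjoint interiors, one for each $i$. Let the $i$-th path
have length $L_i\geq\max\{2,n_i\}$ with $(-1)^{L_i}=\epsilon_i$. Label $n_i$ of
its edges by $x$ and the others by $1$. The labeled adjacency matrix $B$ is
nilpotent, and the $(a,b)$-entry of $(1+B)^{-1}=\sum_k(-B)^k$ is $g$. Since
$\det(1+B)=1$, this entry is a minor of $1+B$ up to sign.
\end{proof}

\begin{prop}\label{pr:three}
Let $M(x)=(m_{jk})$ be a $J\times J$ matrix with entries in $\{0,1,x\}$. There is
a threefold $T$ with divisors $S_1,\ldots,S_J$, all equal to $S$, which satisfies
{\rm(i)} and {\rm(ii)} of {\rm(\ref{pr:glue})} and for which $I$ is the image of
$M(\varphi)\colon V^J\lo V^J$.
\end{prop}
\begin{proof}
Let $\phi_j\colon S\lo S^J$ be the morphism whose $k$-th component is constant,
the identity or $F$ according as $m_{jk}$ is $0$, $1$ or $x$. Set
$W:=S^J\times\PP^3\times\PP^1$. Choose distinct points $t_j\in\PP^1$, and let
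$S_j\subset W$ be the image of $v\mapsto(\phi_j(v),v,t_j)$. Set
$\Sigma:=\coprod_jS_j$. Since $H^1(S)=0$, the K\"unneth formula shows that the
image of $H^2(W)$ in $V^J$ is the image of $M(\varphi)$.

We call a line bundle {\it standard} if it restricts to a power of $\cO(1)$ on
each $S_j$. The canonical bundle of $W$ and the very ample bundle
${\cal A}_0:=\cO(1,\ldots,1)$ are standard. So is the determinant of the normal
bundle ${\cal N}$ of $\Sigma$ in $W$, by adjunction.

\smallskip{\it Step 1: a threefold containing $\Sigma$.}
Set $c:=\dim W-3$, so that ${\cal N}$ has rank $c+1$. Take $a\gg0$, and let $T_0$
be the intersection of $c$ general sections of ${\cal I}_\Sigma\otimes{\cal A}_0^a$.
These sections embed $W\setminus\Sigma$ and generate the $1$-jets of
${\cal N}^\vee\otimes{\cal A}_0^a$. Thus $T_0\setminus\Sigma$ is smooth. Applying
(\ref{le:lef}) $c$ times, we may assume that
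\begin{equation*}
H^2(W)=H^2(W\setminus\Sigma)\overset{\sim}{\lo}H^2(T_0\setminus\Sigma).
\tag{6.2.1}\label{eq:h2}
\end{equation*}

Consider the map $\cO_\Sigma^c\lo{\cal N}^\vee\otimes{\cal A}_0^a$. The loci of
corank one and two have codimension $2$ and $6$ in the space of matrices. Hence
the rank drops only at finitely many points, by one and transversally. Near such
a point, $c-1$ of the equations cut out a smooth fourfold. It has local
parameters $u_1,u_2,v_1,v_2$ such that
$$\Sigma=\{u_1=u_2=0\},\qquad T_0=\{u_1v_1+u_2v_2=0\}.$$
At all other points $T_0$ is smooth.

Let $T_1\lo T_0$ be the blow-up of the divisorial sheaf $\cO(\Sigma)$. Locally it
is the blow-up of the ideal $(u_1,v_2)$. It is a small resolution on which
$\cO(\Sigma)$ is relatively ample. In the chart $u_1=\lambda v_2$,
$u_2=-\lambda v_1$, the strict transform of $\Sigma$ is $\{\lambda=0\}$. Hence it
maps isomorphically onto $\Sigma$, and we denote it by $\Sigma$ again.

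Its normal bundle is $\det{\cal N}\otimes{\cal A}_0^{-ac}$ outside finitely many
points, and hence everywhere. Write it as $\cO(-e_j)$ on $S_j$. The bundle
${\cal A}_0^b(\Sigma)$ is standard, and it is ample on $T_1$ for $b\gg0$. The
complement of $T_0\setminus\Sigma$ in $T_1$ consists of $\Sigma$ and of curves. By
(\ref{eq:h2}), $H^2(T_1)$ is spanned by $H^2(W)$ and the classes of the $S_j$.
Hence its image in $V^J$ is the image of $M(\varphi)$.

\smallskip{\it Step 2: equal normal bundles.}
Choose $e>\max\{1,e_1,\ldots,e_J\}$ prime to $p$. Blow up a smooth connected curve
in $|\cO_{S_j}(e-e_j)|$ for each $j$. In the resulting threefold $T_2$, each $S_j$
has normal bundle $\cO(-e)$. The exceptional divisors are standard. Hence the
image of $H^2$ in $V^J$ is unchanged, and $T_2$ has a standard ample bundle
${\cal A}$. Write ${\cal A}|_{S_j}=\cO(a_j)$.

\smallskip{\it Step 3: a cyclic cover.}
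Let ${\cal H}$ be the pull-back of $\cO(1)$ from the factor $\PP^3$. Take $k>0$ so
large that ${\cal B}:=({\cal H}\otimes{\cal A}^{ek})^e$ is very ample and
$H^1(T_2,{\cal B})=0$. Set
$${\cal G}:={\cal H}\otimes{\cal A}^{ek}\Bigl(\sum_jka_jS_j\Bigr),\qquad
{\cal L}:={\cal G}^e(\Sigma).$$
Then ${\cal G}|_{S_j}=\cO(1)$, and ${\cal L}|_\Sigma$ is trivial. The bundle
${\cal G}^e$ is obtained from ${\cal B}$ by adding divisors $S_j$ one at a time.
Since $H^1(S,\cO(i))=0$ for all $i$, we obtain $H^1(T_2,{\cal G}^e)=0$. Hence
$H^0(T_2,{\cal L})\lo H^0(\Sigma,\cO)$ is surjective, and a general member $R$ of
$|{\cal L}|$ is disjoint from $\Sigma$. It is smooth, because $|{\cal L}|$ embeds
$T_2\setminus\Sigma$.

The divisor $R+(e-1)\Sigma$ belongs to $|{\cal G}(\Sigma)^e|$. Let $T$ be the
normalization of the associated $\mu_e$-cover. It is smooth, and it is totally
ramified over the disjoint smooth divisors $R$ and $\Sigma$. The reduced inverse
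image of $S_j$ is a copy of $S$. The $e$-th power of its normal bundle is
$\cO(-e)$. Since $H^1(S,\mu_e)=0$, this normal bundle is $\cO(-1)$. This is (i),
and the pull-back of ${\cal A}$ gives (ii).

Finally, $\mu_e$ acts trivially on these divisors. Hence $H^2(T)$ has the same
image in $V^J$ as $H^2(T)^{\mu_e}=H^2(T_2)$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{th:conv})} $(1)$]
Let $\alpha$ be an eigenvalue of $\varphi$ and let $g\in{\mathbb Z}[x]$ be its
minimal polynomial. By \cite{D1}, $q^2/\alpha$ is a complex conjugate of $\alpha$,
so it is also a simple root of $g$. Choose $M(x)$ with $\det M=\pm g$ by
(\ref{le:det}). By (\ref{pr:three}) and (\ref{pr:glue}), the image of $M(\varphi)$
is a nondegenerate subspace of $V^J$.

The adjoint of $\varphi$ is $q^2\varphi^{-1}$. Set $M'(x):={}^tM(q^2/x)M(x)$. If
$M'(\varphi)v=0$, then $M(\varphi)v$ is orthogonal to the image of $M(\varphi)$.
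Therefore
\begin{equation*}
{\rm Ker}\,M'(\varphi)={\rm Ker}\,M(\varphi).\tag{6.2.2}\label{eq:ker}
\end{equation*}

Extend the scalars to $\overline{\mathbb Q}_l$, and let $\Lambda$ be the local ring
of $\overline{\mathbb Q}_l[x]$ at $x=\alpha$. Suppose that $\varphi$ has a Jordan
block $E=\Lambda/(x-\alpha)^i$ with $i\geq2$. In $\Lambda$, $\det M$ has valuation
$1$ and $\det M'=g(q^2/x)g(x)$ has valuation $2$. By the theory of elementary
divisors, the kernels of $M$ and $M'$ on $E^J$ have dimensions $1$ and $2$. This
contradicts (\ref{eq:ker}). Hence $F^*$ is semisimple on $V$, and so on
$H^2(S)=V\oplus\Ql h$.
\end{proof}

\section{The standard conjecture of Hodge type}
In this section we prove (\ref{th:conv}) (2). Let $S=\{f=0\}\subset\PP^{2m+1}$ be
smooth of degree $d$, and let $z\neq0$ be a primitive algebraic class. Then
$d\geq2$. Replacing $z$ by a multiple, we assume that it is the class of a cycle
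with integer coefficients.

The following lemma is obtained by Kleiman's method \cite{Kl}.

\begin{lemm}\label{le:cycle}
There is a smooth connected subvariety $Z\subset S$ of dimension $m$ whose class
has primitive part $bz$, with $b$ a nonzero integer.
\end{lemm}
\begin{proof}
By the Riemann--Roch theorem, a positive integer multiple of $z$ is the Chern
character of an element of $K_0(S)$. Every element of $K_0(S)$ has the form
$[E]-r'[\cO(-a)]$ with $E$ a vector bundle, whose rank $r$ may be taken at least
$m$. Hence, for every $k$, the primitive part of $c_m(E(k))$ is $bz$ for a fixed
integer $b\neq0$.

Take $k\gg0$, and let $Z$ be the degeneracy locus of $r-m+1$ general sections of
$E(k)$. Its class is $c_m(E(k))$. The next rank locus has codimension
$2(m+1)>\dim S$, so it is empty. Thus $Z$ is smooth of dimension $m$. It is
isomorphic to the zero scheme of a regular section of $E(k)\boxtimes\cO(1)$ on
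$S\times\PP^{r-m}$.

For $1\leq i\leq r$, the bundle $\bigwedge^iE(k)^\vee\boxtimes\cO(-i)$ has
cohomology only in degree $2m+(r-m)>r$, by Serre vanishing and duality. The Koszul
complex now gives $H^0(Z,\cO_Z)=\kappa$.
\end{proof}

Next we put the cone over $Z$ into a nodal hypersurface. The use of nodal
hypersurfaces through a given cycle is due to Thomas \cite{Th}.

\begin{prop}\label{pr:nodes}
For arbitrarily large integers $\mu$ there is a smooth projective variety $T$ of
dimension $2m+1$ with the following properties. It contains $S$ and smooth
quadrics $Q_1,\ldots,Q_\mu$ as disjoint divisors satisfying {\rm(i)} and {\rm(ii)}
of {\rm(\ref{pr:glue})}. The space $I$ is the line spanned by
$(bz,\delta_1,\ldots,\delta_\mu)$, where $\delta_i\cdot\delta_i=(-1)^m/2$.
\end{prop}
\begin{proof}
Add a coordinate $y$. Let $C\subset\PP^{2m+2}$ be the cone over $Z$, and let $o$ be
its vertex. Set ${\cal J}:={\cal I}_C\cap{\mathfrak m}_o^{d+1}$. Take $e>d$ such
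that ${\cal J}(e-1)$ is globally generated. Let $T_0$ be a general member of the
linear system spanned by $y^{e-d}f$ and $H^0({\cal J}(e))$.

This system embeds $\PP^{2m+2}\setminus C$, so $T_0\setminus C$ is smooth. Since
$C$ has codimension $m+1$, (\ref{le:lef}) gives
\begin{equation*}
H^{2m}(\PP^{2m+2})=H^{2m}(\PP^{2m+2}\setminus C)
\overset{\sim}{\lo}H^{2m}(T_0\setminus C).\tag{7.2.1}\label{eq:h2m}
\end{equation*}

The tangent cone of $T_0$ at $o$ is $\{f=0\}$. Blow up $o$ in $\PP^{2m+2}$, with
exceptional divisor $E_0$. Let $T_1$ and $C_1$ be the strict transforms of $T_0$
and $C$. Then $C_1$ is smooth, $T_1\cap E_0=S$, and $T_1$ is smooth along $S$.

The singular points of $T_1$ are the zeros of the normal derivative of its
equation along $C_1$. This is a section of ${\cal N}_{C_1}^\vee(eH-dE_0)$, where
$H$ is the hyperplane class. The bundle has rank $m+1=\dim C_1$, and our linear
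system generates its $1$-jets outside $E_0$. Hence the zeros are simple. Their
number is
$$\mu=c_{m+1}({\cal N}_{C_1}^\vee(eH-dE_0))=e^{m+1}\deg Z+O(e^m).$$
At each of them there are local parameters $u_0,\ldots,u_m,v_0,\ldots,v_m$ with
$C_1=\{u=0\}$ and $T_1=\{\sum u_iv_i=0\}$.

Let $T$ be the blow-up of $T_1$ at these points, with exceptional quadrics $Q_i$.
Condition (i) is clear. The divisor $aH-S-\sum_iQ_i$ with $a\gg0$ gives (ii).

Let $C'$ be the strict transform of $C_1$. It is irreducible of codimension $m$,
and
$$T\setminus\Bigl(C'\cup S\cup\bigcup_iQ_i\Bigr)=T_0\setminus C.$$
By (\ref{eq:h2m}) and purity, $H^{2m}(T)$ is spanned by $H^m$, by $[C']$ and by the
Gysin images of $H^{2m-2}(S)$ and the $H^{2m-2}(Q_i)$. All of these except $[C']$
restrict to multiples of $h^m$ on each divisor.

The class $[C']$ restricts to $[Z]$ on $S$ and to the class of a linear space
$\Pi_i\simeq\PP^m$ on $Q_i$. The primitive part of the latter is
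$\delta_i=[\Pi_i]-h^m/2$. The self-intersection of $\Pi_i$ is $1$ for even $m$ and
$0$ for odd $m$. Hence $\delta_i\cdot\delta_i=\Pi_i\cdot\Pi_i-1/2=(-1)^m/2$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{th:conv})} $(2)$]
Suppose that $(-1)^mz\cdot z\leq0$. Then $k:=-2(-1)^mb^2\,z\cdot z$ is a nonnegative
integer. Take $T$ as in (\ref{pr:nodes}) with $\mu\geq k$. Apply (\ref{pr:glue}) to
the divisors $S,Q_1,\ldots,Q_k$ only. The corresponding space $I$ is spanned by the
nonzero vector $(bz,\delta_1,\ldots,\delta_k)$. Its square is
$b^2\,z\cdot z+(-1)^mk/2=0$. This contradicts the nondegeneracy of $I$.
\end{proof}

\begin{rema}
We do not claim that the SNCL schemes of \S6 and \S7 are special fibers of
semistable families. Thus (\ref{th:conv}) concerns the log conjecture
(\ref{conj}). It does not derive these conclusions from Deligne's conjecture.
\end{rema}

\bigskip\begin{center}{\Large\bf Appendix}\end{center}

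\section{A spectral sequence which does not degenerate at $E_2$}
In this section we answer the question in \cite[(12.6)]{N1}. The construction is a
variant of the degenerate Hopf surface recalled in \cite[(13.8)]{N1}.

\begin{prop}\label{pr:ex}
There is a proper SNCL scheme $X$ of dimension three with an SNCD $D$ for which
$d_2\neq0$ in {\rm(\ref{eq:ss})}.
\end{prop}
\begin{proof}
Let $B$ be a smooth projective variety without odd cohomology, and let $L$ be a
line bundle on $B$. Take two copies of $\PP(\cO\oplus L)$. Glue the zero section of
each to the section at infinity of the other. The normal bundles of glued sections
are dual, so we obtain a proper SNCL scheme $X_B$.

Let $\rho_q$ be the rank of $c_1(L)\colon H^{q-2}(B)\lo H^q(B)$. The image of
$H^q(\un X_B^{(0)})\lo H^q(\un X_B^{(1)})=H^q(B)^2$ consists of the pairs whose
difference is divisible by $c_1(L)$. Its dimension is $b_q(B)+\rho_q$. By duality,
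the Gysin morphism into $H^q(\un X_B^{(0)})$ has rank $b_{q-2}(B)+\rho_q$. For even
$q$, (A) and (B) therefore give
\begin{equation*}
\dim H^q(X_B)=b_q(B)+b_{q-2}(B)-2\rho_q.\tag{8.1.1}\label{eq:betti}
\end{equation*}

Take $B=\PP^1\times\PP^1$, $L=\cO(1,1)$ and $X=X_B$. Let $D$ be the inverse image of
$\{\infty\}\times\PP^1\cup\PP^1\times\{\infty\}$. By (\ref{eq:betti}),
$\dim H^4(X)=1$ and $H^2(D^{(1)})=0$. Hence $E_2^{0,4}=H^4(X)\neq0$.

On the other hand, the components of $\un X^{(0)}\setminus\un D$ are copies of
${\mathbb A}^2\times\PP^1$, and those of $\un X^{(1)}\setminus\un D$ are copies of
${\mathbb A}^2$. By (\ref{le:open}) and (A), $H^4(X,D)=0$. Thus $E_\infty^{0,4}=0$.
Since $D^{(3)}=\emptyset$, the differential $d_2\colon E_2^{-2,5}\lo E_2^{0,4}$ is
surjective.
\end{proof}

\end{document}
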